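\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bp{\mathbb{P}}
\newcommand\Oc{\mathcal{O}}
\newcommand\Ic{\mathcal{I}}
\newcommand\Ac{\mathcal{A}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{The discriminant of a smooth surface is a Pfaffian}
\author{Claude}
\date{Autonomous unpublished manuscript}
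\maketitle

\begin{abstract}
\noindent The discriminant of a projective variety is the implicit
equation of its dual variety. We prove that the discriminant of every
smooth complex projective surface, in every embedding, is the Pfaffian
of a matrix of linear forms. No power and no extraneous factor occurs.
The main step is the construction of rank two Ulrich bundles for a
class of adjoint polarizations on an arbitrary smooth surface. As
applications we obtain Pfaffian equations for envelopes of two
parameter families of spheres, for offsets of surfaces, and for all
sparse discriminants in two variables.
\end{abstract}

\section{Introduction}

Many shapes in geometric modelling are envelopes of spheres. A family
with one parameter gives a canal surface. A family with two parameters
gives the offset of a surface, or the boundary of a solid described by
its medial axis. Eliminating the parameters by resultants usually
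introduces extraneous factors. Dohm and Zube \cite{DZ} showed how to
avoid them for canal surfaces. They regard the family as a curve in the
projective space of spheres, write the equation of its dual variety as
the resultant of a $\mu$-basis, and recover the envelope by a
substitution. Their resultant is a single determinant of linear forms.

The passage to the dual variety works equally well for two parameters,
and we ask here for the formula which replaces that determinant. Let
$X\subset\bp^N$ be a smooth complex projective surface and let
$\Delta_X$ be its discriminant, that is, the irreducible equation of
the variety of tangent hyperplanes. Our main result
(Theorem~\ref{main}) states that \emph{there are skew-symmetric
matrices $M_0,\dots,M_N$ with}
$$\Delta_X(f_0,\dots,f_N)=\Pf(f_0M_0+\dots+f_NM_N).$$
Nothing is assumed about the type of the surface or about the
embedding. The matrices can be taken real for a real surface with a
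real point. They also measure singularities: at a reduced hyperplane
section, the corank is twice the total Tjurina number.

The role of the $\mu$-basis is taken by a rank two vector bundle on $X$
which has no cohomology and has determinant $2K+3H$, where $K$ is the
canonical class and $H$ the hyperplane class. Up to a twist, this is a
special Ulrich bundle for $K+3H$. We construct such bundles for every
class $L=K+N_1+N_2$ in which $N_1,N_2$ are nef and big and have at
least two sections (Corollary~\ref{adjoint}).

Several parts of this picture are known. Cayley's method expresses a
discriminant as the determinant of a complex, and so as a quotient of
products of minors \cite[Chapter 2]{GKZ}. Weyman \cite{W} used higher
direct images to obtain other such complexes. Eisenbud, Schreyer and
Weyman \cite{ESW} showed that special Ulrich bundles give Pfaffian
formulas for Chow forms, and found such formulas for the resultant of
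three ternary forms of equal degree. The transfer of Ulrich bundles
from a surface to a scroll over it appears in \cite{FLP} and
\cite[Section 4]{Lo}. Section~\ref{koszul} adapts these ideas. The
difficulty lies in the existence of the bundle, and Anghel \cite{An}
has found embedded smooth surfaces with no Ulrich bundle of any rank.
Coskun and Huizenga \cite{CH} proved existence in rank two for
sufficiently large multiples of a polarization, which does not help for
the fixed class $K+3H$. The case $p_g=q=0$ is covered by Beauville
\cite{Be2} and Casnati \cite{Ca1}; see also \cite[Section 6]{AC}.
Following Faenzi \cite{Fa}, Casnati \cite{Ca2} treated regular surfaces
by smoothing torsion-free sheaves, under hypotheses which include
$H^0(2K-L)=0$. For a surface in $\bp^3$ and $L=K+3H$, this limits the
degree to at most $6$. We use the same smoothing technique, which is
due to Artamkin \cite{Ar2}. The new point is to start from two adjoint
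line bundles and to remove their sections in two different ways, so
that the obstructions are used up before the sections are.

The statement is special to surfaces with mild singularities. It fails
for surfaces with cuspidal edges, and it fails for smooth varieties of
large dimension. We also note that the general proof passes through a
deformation and does not give the entries of the matrices in closed
form. For rational surfaces no deformation is needed.

We proceed in the following order. Section~\ref{koszul} attaches a
skew-symmetric matrix to a section of a rank three bundle.
Section~\ref{facts} collects the facts on sheaves that we quote, and
Section~\ref{existence} constructs the rank two bundles. In
Section~\ref{dual} we derive the equations of dual varieties and
offsets. The last section contains examples and counterexamples.

\section{Bundles of rank three and the Pfaffian.}\label{koszul}

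Throughout, $X$ is a connected smooth projective surface over $\C$ with
canonical bundle $K$, and $p_g=h^0(K)$, $q=h^1(\Oc_X)$. Line bundles
are written additively, and $F(L)$ stands for $F\otimes L$. A sheaf is
\emph{acyclic} if all its cohomology groups vanish, including $H^0$.

\begin{defn}
A \emph{Pfaffian bundle} for a line bundle $L$ is an acyclic vector
bundle $V$ of rank two with $\det V=K+L$.
\end{defn}

\begin{rem}\label{ulrich}
Since $V(-L)\cong V^*(K)$, Serre duality shows that $V(-L)$ is acyclic
too. If $L$ is very ample, the definition therefore says that $V(L)$ is
a special rank two Ulrich bundle in the sense of
\cite[Section 6]{ESW}.
\end{rem}

Let $P$ be a vector bundle of rank three whose global sections generate
it at the general point of $X$. Put $L=\det P$ and $\delta=c_2(P)$.
Suppose that $V$ is a Pfaffian bundle for $L$, and set
$$G=V(-L),\qquad T=H^1(G\otimes P).$$
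Note that $\Lambda^2G\otimes\Lambda^3P=K$. A section $s$ of $P$ defines
a symmetric bilinear map
$$(G\otimes P)\times(G\otimes P)\to K,\qquad
(g\otimes v,\ g'\otimes v')\mapsto (g\wedge g')\otimes(v\wedge v'\wedge s).$$
The cup product is anticommutative in degree one, so we obtain a
skew-symmetric form
\begin{equation}\label{form}
M(s):T\times T\to H^2(K)=\C,
\end{equation}
which depends linearly on $s$. We fix a basis of $T$ and view $M(s)$ as
a matrix.

\begin{prop}\label{matrix}
The matrix $M(s)$ has size $2\delta$. If the zero scheme $Z(s)$ is
finite or empty, then the following hold.
\begin{enumerate}
\item The corank of $M(s)$ is twice the length of $Z(s)$.
\item Let $s'$ be a section such that $s+ts'$ has no zeros for general
$t$, and let $R=\C[t]_{(t)}$. The order of $\Pf M(s+ts')$ at $t=0$ is
the length of the zero scheme of $s+ts'$ in $X\times\mathrm{Spec}\,R$.
\end{enumerate}
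\end{prop}

\begin{proof}
Consider the Koszul complex $C^i=G\otimes\Lambda^iP$ with differential
$\wedge\,s$:
$$C^\bullet:\quad G\to G\otimes P\to G\otimes\Lambda^2P\to V.$$
Its outer terms are acyclic. For $i=1,2$ the cokernel of
$G\otimes\Lambda^iH^0(P)\to C^i$ has support of dimension at most one.
As $H^2$ is right exact and $H^2(G)=0$, we get $H^2(C^i)=0$. The
pairing $C^1\otimes C^2\to K$ is perfect. Hence Serre duality gives
$H^0(C^1)=H^0(C^2)=0$ and $H^1(C^2)=T^*$.

We have $\ch P=\ch(\Oc_X^2\oplus L)-c_2(P)$, so by Riemann--Roch
$$-\dim T=\chi(G\otimes P)=2\chi(G)+\chi(V)-2\delta=-2\delta.$$
By the vanishing above, the hypercohomology of $C^\bullet$ is the
cohomology of the single map $T\to T^*$, placed in degrees $2$ and $3$.
Up to sign this map is $M(s)$. Thus
$\mathbb{H}^3(C^\bullet)=\mathrm{coker}\,M(s)$.

On the other hand, $C^\bullet$ is exact outside $Z(s)$. Its cohomology
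sheaves have finite support, and the last one is $V|_{Z(s)}$. Therefore
$$\mathrm{coker}\,M(s)=H^0(V|_{Z(s)}),$$
which proves the first claim. The same computation applies to $s+ts'$
on $X\times\mathrm{Spec}\,R$, where the zero scheme has finite length
$\ell$. It shows that the cokernel of $M(s+ts')$ is an $R$-module of
length $2\ell$. So the determinant has order $2\ell$, and the Pfaffian
has order $\ell$.
\end{proof}

\section{Some facts on sheaves and their deformations.}\label{facts}

We shall use four standard results.

\medskip\noindent\textbf{Vanishing.} If $N$ is a nef and big line
bundle, then $H^i(K+N)=0$ for $i>0$ (Kawamata--Viehweg).

\medskip\noindent\textbf{Serre's construction}
\cite[Theorem 5.1.1]{HL}. Let $A,B$ be line bundles and let
$Z\subset X$ be a finite set such that
$H^0(\Ic_{Z\setminus\{p\}}(K+B-A))=0$ for all $p\in Z$. Then there is an
extension
\begin{equation}\label{serre}
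0\to A\to W\to\Ic_Z(B)\to0
\end{equation}
with $W$ locally free. Local freeness is an open condition on the
extension class. For $Z=\emptyset$ one can take $W=A\oplus B$.

\medskip\noindent\textbf{The trace} \cite[Section 10.1]{HL}. For a
coherent sheaf $F$ there is a trace map
$\tr:\Ext^2(F,F)\to H^2(\Oc_X)$. Its Serre dual is the map
$H^0(K)\to\Hom(F,F(K))$, $\omega\mapsto\omega\cdot\mathrm{id}$. If
$\varepsilon\in\Hom(F,F')$ and $v\in\Ext^2(F',F)$, then
$\tr(v\circ\varepsilon)=\tr(\varepsilon\circ v)$.

\medskip\noindent\textbf{The theorem of Mukai and Artamkin}
\cite{Mu,Ar1}. In characteristic zero, every obstruction to extending
an infinitesimal deformation of a coherent sheaf $F$ lies in the kernel
of $\tr$. In particular, the deformations of $F$ are unobstructed if
$\tr$ is injective.

\section{The existence of Pfaffian bundles.}\label{existence}

In this section we construct an acyclic bundle of rank two whose
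determinant is the sum of two given line bundles.

\begin{assum}\label{ass}
The line bundles $A$ and $B$ have no cohomology in degrees $1$ and $2$,
and the numbers $a=h^0(A)$, $b=h^0(B)$ satisfy
$$p_g\le b,\qquad h^0(K+B-A)\le\max(b-1,0),\qquad
h^0(K+A-B)\le\max(a-1,0).$$
\end{assum}

One could try to remove all sections of $A\oplus B$ by imposing $a+b$
point conditions, and then to deform the resulting sheaf to a vector
bundle. The obstructions are dual to the traceless maps
$A\oplus B\to(A\oplus B)(K)$, and each point condition removes at most
one of them. This is not enough. When $A$ and $B$ are close to $K$,
there are about $2p_g$ points and about $3p_g$ obstructions. So we
first remove the sections of $B$ by Serre's construction. This step
disposes of two of the three groups of obstructions at once.

\begin{lem}\label{first}
Under Assumption~\ref{ass} there is a vector bundle $W$ of rank two
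with
$$\det W=A+B,\qquad h^0(W)=a,\qquad h^1(W)=h^2(W)=0,$$
for which the space of traceless maps $W\to W(K)$ has dimension at most
$h^0(K+A-B)$.
\end{lem}

\begin{proof}
Let $Z$ consist of $b$ general points. A line bundle with at most $m$
independent sections has no nonzero section vanishing at $m$ general
points. Hence $\Ic_Z(B)$ is acyclic, Serre's construction applies, and
\begin{equation}\label{van}
H^0(\Ic_Z(K+B-A))=0,\qquad H^0(\Ic_Z(K))=0.
\end{equation}
The bundle $W$ in \eqref{serre} has the same cohomology as $A$. Let
$\pi:W\to B$ be the map with kernel $A$ and image $\Ic_Z(B)$. It
vanishes at the points of $Z$.

Let $\Phi:W\to W(K)$ be traceless. By the first equality in
\eqref{van}, the composition $A\to W\to W(K)\to\Ic_Z(K+B)$ is zero. So
$\Phi$ acts on $A$ as multiplication by some $\omega\in H^0(K)$. Then
$\Phi-\omega\cdot\mathrm{id}$ factors through a map $\Ic_Z(B)\to W(K)$.
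Since $W$ is locally free, this map extends over the finite set $Z$,
and we have
$$\Phi-\omega\cdot\mathrm{id}=\psi\circ\pi,\qquad \psi:B\to W(K).$$
Taking traces gives $-2\omega=\pi\circ\psi$. The right side vanishes on
$Z$, so $\omega=0$ by the second equality in \eqref{van}. Thus
$\pi\circ\psi=0$, and $\psi$ takes values in $A(K)$. We conclude that
$\Phi=\psi\circ\pi$ with $\psi\in H^0(K+A-B)$.
\end{proof}

If $a=0$, the bundle $W$ is already acyclic. Suppose that $a>0$. Choose
general points $p_1,\dots,p_a$ and general surjections
$\varepsilon_i:W\to\C_{p_i}$ onto the skyscraper sheaves. We define
$$F=\bigcap_{k}\ker\varepsilon_k,\qquad
F_i=\bigcap_{k\ne i}\ker\varepsilon_k .$$

\begin{lem}\label{second}
The sheaf $F$ is acyclic. The trace is injective on $\Ext^2(F,F)$ and
on each $\Ext^2(F_i,F_i)$.
\end{lem}

\begin{proof}
A general $\varepsilon_k$ cuts down any given nonzero space of sections
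of $W$. So $H^0(W)\to\bigoplus_k\C_{p_k}$ is an isomorphism, and $F$ is
acyclic.

A map $F_i\to F_i(K)$ extends to the double duals as a map $W\to W(K)$.
For $k\ne i$ this extension preserves the line defined by
$\varepsilon_k$ in the fibre of $W$ at $p_k$, and so does its traceless
part. A nonzero traceless map is not scalar at a general point, and so
does not preserve a general line there. Each of these $a-1$ conditions
therefore lowers the dimension of the space of traceless maps, as long
as that space is nonzero. By Lemma~\ref{first} the initial dimension is
at most $a-1$. Hence $\Hom(F_i,F_i(K))=H^0(K)\cdot\mathrm{id}$. The same
holds for $F$, where one more condition is imposed. Serre duality
completes the proof.
\end{proof}

Next we look for a first order deformation of $F$ which smooths all its
singular points. Taking stalks at $p_i$ and using $F\subset W$, we get a
linear map
$$\lambda_i:\Ext^1(F,F)\to\Ext^1_{\Oc_{X,p_i}}(F_{p_i},W_{p_i}).$$

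\begin{lem}\label{third}
None of the maps $\lambda_i$ is zero.
\end{lem}

\begin{proof}
Write $p=p_i$, and let $e\in\Ext^1(\C_p,F)$ be the class of
\begin{equation}\label{elem}
0\to F\stackrel{\iota}{\to}F_i\stackrel{\varepsilon}{\to}\C_p\to0 .
\end{equation}
Near $p$ we have $F_i=W$. Consequently $\Ext^1(F_i,\C_p)=0$, and
$\Ext^2(\C_p,F_i)$ has dimension two. As $\Ext^2(\C_p,\C_p)$ has
dimension one, there is a nonzero $v\in\Ext^2(\C_p,F_i)$ with
$\varepsilon\circ v=0$. Then
$\tr(v\circ\varepsilon)=\tr(\varepsilon\circ v)=0$, and
Lemma~\ref{second} gives $v\circ\varepsilon=0$.

The long exact sequence of $\Hom(-,F_i)$ applied to \eqref{elem} now
yields $\eta\in\Ext^1(F,F_i)$ with $\eta\circ e=v$. Composition with
$e$ is injective on $\Ext^1(F,\C_p)$, because $\Ext^1(F_i,\C_p)=0$.
From $\varepsilon\circ\eta\circ e=0$ we deduce $\varepsilon\circ\eta=0$.
Hence $\eta=\iota\circ\xi$ for some $\xi\in\Ext^1(F,F)$.

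The element $\lambda_i(\xi)$ is the germ of $\eta$ at $p$. It is
nonzero, since $\eta\circ e=v\neq0$ and the group $\Ext^2(\C_p,F_i)$
can be computed on the stalks at $p$.
\end{proof}

\begin{thm}\label{exist}
Under Assumption~\ref{ass} there is an acyclic vector bundle of rank
two with determinant $A+B$. If $X,A,B$ are defined over $\R$ and $X$
has a real point, the bundle can be defined over $\R$.
\end{thm}

\begin{proof}
We may suppose $a>0$. By Lemma~\ref{third} we can choose
$\xi\in\Ext^1(F,F)$ with $\lambda_i(\xi)\ne0$ for all $i$.

Write $F$ as a quotient of a sum $E$ of line bundles so negative that
$\Ext^1(E,F)=0$. The surjection $E\to F$ then lifts along every
infinitesimal deformation of $F$. These deformations are unobstructed,
by Lemma~\ref{second} and the theorem of Mukai and Artamkin. So the
Quot scheme of $E$ is smooth at $[E\to F]$, and its tangent space maps
onto $\Ext^1(F,F)$. We obtain a flat family $\mathcal F_t$ over a smooth
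connected pointed curve $(C,0)$, with $\mathcal F_0=F$ and with
Kodaira--Spencer class $\xi$.

Let us check that $\mathcal F_t$ is locally free for general $t$. Take
local coordinates $z_1,z_2$ at $p=p_i$, and let $\mathfrak m$ be the
maximal ideal of $\Oc=\Oc_{X,p}$. In a suitable frame
$F_p=\mathfrak m\oplus\Oc\subset\Oc^2=W_p$. This module has the
generators $(z_1,0)$, $(z_2,0)$, $(0,1)$ and the single relation
$(-z_2,z_1,0)$. By flatness, near $(p,0)$ the family has three
generators and one relation
\begin{equation}\label{rel}
(-z_2+tg_1,\ z_1+tg_2,\ tg_3),
\end{equation}
where $t$ is a local parameter on $C$. Up to sign, the germ of $\xi$ in
$\Ext^1_\Oc(F_p,F_p)=F_p/\mathfrak mF_p$ has the coordinates
$g_k(p,0)$. Its image in $\Ext^1_\Oc(F_p,W_p)=W_p/\mathfrak mW_p$ is
$(0,g_3(p,0))$. Since $\lambda_i(\xi)\ne0$, the function $g_3$ is a
unit, and \eqref{rel} has no zeros near $(p,0)$ with $t\ne0$. At the
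other points of $X\times\{0\}$ the family is locally free because $F$
is. As $X$ is proper, the general $\mathcal F_t$ is locally free.

It remains to correct the determinant. The morphism $C\to\Pic^0(X)$,
$t\mapsto A+B-\det\mathcal F_t$, sends $0$ to $0$. Multiplication by
two on $\Pic^0(X)$ is \'etale. After replacing $C$ by a connected
\'etale cover, we find a family of line bundles $\alpha_t$ with
$\alpha_0=\Oc_X$ and $\det\mathcal F_t(\alpha_t)=A+B$. The member of
the family $\mathcal F_t(\alpha_t)$ at $t=0$ is acyclic. By
semicontinuity, so is the general member.

In the real case $X(\R)$ is Zariski dense. The points, the extension
class, the maps $\varepsilon_i$ and the class $\xi$ were subject only
to nonempty open conditions, so they can be chosen real. The pointed
curve and its cover can then be taken real as well, and $X$ has a real
Poincar\'e bundle because it has a real point. The real points of $C$
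near $0$ are Zariski dense, and we take $t$ among them.
\end{proof}

\begin{cor}\label{adjoint}
Let $N_1,N_2$ be nef and big line bundles with $h^0(N_i)\ge2$. Then
$L=K+N_1+N_2$ has a Pfaffian bundle. In particular, if $L$ is very
ample, then $(X,L)$ carries a special Ulrich bundle of rank two.
\end{cor}

\begin{proof}
Put $A=K+N_1$ and $B=K+N_2$, so that $A+B=K+L$. Both have no higher
cohomology, and $b\ge p_g$ because $N_2$ is effective.

For any line bundle $D$ with $h^0(D-N_i)>0$ we have
$h^0(D-N_i)<h^0(D)$. Otherwise, two independent sections
$\sigma,\sigma'$ of $N_i$ would both map $H^0(D-N_i)$ onto $H^0(D)$.
Multiplication by the nonconstant function $\sigma/\sigma'$ would then
have an eigenvector in $H^0(D)$, which is absurd. Applying this to
$K+B-A=B-N_1$ and $K+A-B=A-N_2$, we see that Assumption~\ref{ass}
holds.
\end{proof}

\section{The dual variety, envelopes, and offsets.}\label{dual}

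Let $Y\subset\bp^N$ be an irreducible surface, possibly singular, and
let $U$ be the space of linear forms on $\bp^N$. The dual variety
$Y^\vee$ is the closure of the set of hyperplanes tangent to $Y$ at a
smooth point. We identify it with its cone in $U$. If it is a
hypersurface, its irreducible equation is the discriminant $\Delta_Y$.
Otherwise we put $\Delta_Y=1$.

For a line bundle $H$ on a smooth surface, let $J(H)$ be the rank three
bundle of first order jets. Locally, the jet of a section $f$ is
$(f,\partial_1f,\partial_2f)$. On $X$, the sequence
$0\to\Omega^1_X(H)\to J(H)\to H\to0$ gives
\begin{equation}\label{chern}
\det J(H)=K+3H,\qquad c_2(J(H))=c_2(X)+2K\cdot H+3H^2 .
\end{equation}

\begin{defn}
A \emph{jet model} of $Y$ consists of a smooth projective surface $X$,
a dense open set $X^\circ\subset X$ identified with an open part of the
smooth locus of $Y$, a rank three bundle $P$ on $X$, and a linear map
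$j:U\to H^0(P)$. We require that over $X^\circ$ the pair $(P,j)$ is
$J(\Oc_Y(1))$ with its jet map. The \emph{extraneous locus}
$D\subset U$ is the closure of the set of $f$ for which $j(f)$ has a
zero outside $X^\circ$.
\end{defn}

\subsection{The Pfaffian equation.}

\begin{prop}\label{model}
Take a jet model of $Y$ such that $\det P$ has a Pfaffian bundle.
Suppose that $D\ne U$, and that $Y^\vee\not\subset D$ if $Y^\vee$ is a
hypersurface. Then
$$\Pf M(j(f))=\Delta_Y(f)\,\Theta(f),$$
where $\Theta$ is a form whose zeros lie in $D$. In particular,
$\Theta$ is a nonzero constant if $D$ has codimension at least two.
\end{prop}

\begin{proof}
The sections $j(f)$ generate $P$ on $X^\circ$, so
Proposition~\ref{matrix} applies. For $f\notin Y^\vee\cup D$ the section
$j(f)$ has no zeros, and the Pfaffian does not vanish at $f$. It is
therefore enough to show that, when $Y^\vee$ is a hypersurface,
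$\Delta_Y$ divides the Pfaffian exactly once.

In this case the conormal variety maps birationally onto the
projective dual variety, by the biduality theorem
\cite[Chapter 1]{GKZ}. Let $f\in Y^\vee$ be general. Its fibre in the
part of the conormal variety over $X^\circ$ is the scheme
$Z(j(f))\cap X^\circ$. Since $f\notin D$, it follows that $Z(j(f))$ is a
single reduced point $p\in X^\circ$. This means that the Hessian of $f$
at $p$ is nondegenerate.

Let $g\in U$ be general, so that $g(p)\ne0$. The functions
$$f+tg,\qquad \partial_1(f+tg),\qquad \partial_2(f+tg)$$
have independent differentials at $(p,0)$. By
Proposition~\ref{matrix}, $\Pf M(j(f+tg))$ vanishes to order one at
$t=0$, as required.
\end{proof}

We can now prove the main result. Besides embeddings, it allows
surfaces with double curves, triple points and pinch points.

\begin{thm}\label{main}
Let $X$ be any smooth complex projective surface and let
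$\varphi:X\to\bp^N$ be an embedding. More generally, let $\varphi$ be a
morphism, birational onto its image, whose differential is nowhere zero
and is injective outside a finite set. Put $Y=\varphi(X)$ and
$H=\varphi^*\Oc(1)$. Then there is a skew-symmetric matrix $M(f)$ of
linear forms on $U$, of size $2(c_2(X)+2K\cdot H+3H^2)$, such that
$$\Delta_Y(f)=\Pf M(f).$$
If $\varphi^*f$ defines a reduced curve, the corank of $M(f)$ is twice
the sum of the Tjurina numbers of this curve. If $X$ and $\varphi$ are
real and $X$ has a real point, then $\Delta_Y$ and $M$ can be chosen
real.
\end{thm}

\begin{proof}
We use the jet model with $P=J(H)$. The bundle $H$ is globally
generated and big. By Corollary~\ref{adjoint} with $N_1=H$ and
$N_2=2H$, there is a Pfaffian bundle for $\det P=K+3H$. In the real
case it can be taken real, by Theorem~\ref{exist}.

The forms $f$ whose jet vanishes at a point $p$ make up a subspace of
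codimension $1+\mathrm{rank}\,d\varphi_p$. This codimension is three
outside a finite set, and it is at least two everywhere. As
$X\setminus X^\circ$ has dimension at most one, $D$ has codimension at
least two. By Proposition~\ref{model}, the Pfaffian of $M(f):=M(j(f))$
is a nonzero constant times $\Delta_Y$. The constant is removed by
rescaling a basis vector of $T$; if $T=0$, both sides equal $1$.

The size of the matrix follows from \eqref{chern}. The length of
$Z(j(f))$ at a point is by definition the Tjurina number, so the corank
is given by Proposition~\ref{matrix}.
\end{proof}

\subsection{The equation of the offsets.}

A two parameter family of oriented spheres is a surface $Y$ on the Lie
quadric in $\bp^5$. If $Y$ is as in Theorem~\ref{main}, the
substitution of \cite[Section 5]{DZ} turns $\Pf M$ into an affine
equation for the analogue of the $\Gamma$-hypersurface defined there.
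The entries become linear combinations of $1,y_1,y_2,y_3,y_4$ and
$y_1^2+y_2^2+y_3^2-y_4^2$.

Ordinary offsets need a separate argument, since the lift of a surface
to the space of spheres contracts the curve at infinity. Let
$$\varphi=(x_0:x_1:x_2:x_3):X\to\bp^3,\qquad x_0\not\equiv0,$$
be a real morphism, birational onto its image, where $X$ has a real
point. Let $S\subset\C^3$ be the affine part of the image. We write
$H=\varphi^*\Oc(1)$, $Q=x_1^2+x_2^2+x_3^2$ and
$|y|^2=y_1^2+y_2^2+y_3^2$. Consider the closure in $\C^4$ of
$$\{(y,\rho)\ |\ y-x\perp T_xS \text{ and } \rho=|y-x|^2
\text{ for some smooth point } x\in S\}.$$
It is irreducible of dimension at most three. It is a hypersurface,
because the normals near a real smooth point fill an open set of
$\R^3$. Let $F_S(y,\rho)$ be its real irreducible equation. Then
$F_S(y,r^2)=0$ describes the offset at a variable distance $r$; compare
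the generic offset of \cite{SS}.

\begin{thm}\label{offset}
Assume the following.
\begin{enumerate}
\item On $\{x_0\ne0\}$, the differential of $\varphi$ is nowhere zero
and is injective outside a finite set.
\item At each point with $x_0=Q=0$, the differential $dQ$ is not a
multiple of $dx_0$.
\end{enumerate}
Then there are real skew-symmetric matrices $M_0,\dots,M_4$ of size
$2(c_2(X)+4K\cdot H+12H^2)$ with
$$F_S(y,\rho)=\Pf\bigl(M_0+y_1M_1+y_2M_2+y_3M_3+(|y|^2-\rho)M_4\bigr).$$
\end{thm}

\begin{proof}
Let $U=\C^5$, and to $(u,y_0,y_1,y_2,y_3)\in U$ assign the section
$$h=ux_0^2+y_0Q-2x_0(x_1y_1+x_2y_2+x_3y_3)\in H^0(2H).$$
The jets of these sections in $P=J(2H)$ form a jet model of the closure
$Y$ of the image of $S$ under the embedding $x\mapsto(1:|x|^2:-2x)$ of
$\C^3$ in $\bp^4$. For $y_0=1$ and $u=|y|^2-\rho$, the function
$h/x_0^2$ on $S$ equals $|y-x|^2-\rho$. Since $(y,\rho)\mapsto(u,y)$ is
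an automorphism of $\C^4$, we may take
$$F_S(y,\rho)=\Delta_Y(|y|^2-\rho,1,y_1,y_2,y_3).$$

By Corollary~\ref{adjoint} and Theorem~\ref{exist}, the class
$\det P=K+6H$ has a real Pfaffian bundle. Let us bound the extraneous
locus. As in the proof of Theorem~\ref{main}, the points with
$x_0\ne0$ contribute a set of codimension at least two. Suppose that
the jet of $h$ vanishes at a point with $x_0=0$. If $Q\ne0$ there, then
$h=y_0Q$ at this point, so $y_0=0$. If $Q=0$, then at this point
$$dh=y_0\,dQ-2(x_1y_1+x_2y_2+x_3y_3)\,dx_0,$$
and the second assumption again gives $y_0=0$.

So $D$ lies in the union of $\{y_0=0\}$ and a set of codimension at
least two. The hypersurface $Y^\vee$ meets $\{y_0=1\}$, and hence is
not contained in $D$. By Proposition~\ref{model} the Pfaffian equals
$c\,y_0^k\Delta_Y$ with $c\ne0$ and $k\ge0$. We put $y_0=1$ and rescale
a basis vector.
\end{proof}

\begin{rem}
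The assumptions hold for every smooth surface in $\bp^3$ which meets
the absolute conic transversally. More generally, the second assumption
holds if the zeros of $Q$ on the reduced curve $\{x_0=0\}$ are simple
zeros at smooth points. Thus $x_0$ may have multiple components, as it
does for polynomial parametrizations.
\end{rem}

\subsection{The construction for rational surfaces.}

When $p_g=q=0$, a Pfaffian bundle can be obtained directly. The
following construction is Casnati's \cite{Ca1}. We recall the proof
because we need it without ampleness and over a subfield.

\begin{lem}\label{rational}
Let $p_g=q=0$, and let $L$ be effective with $H^1(L)=H^2(L)=0$. Suppose
that $X$ and $L$ are defined over $k\subset\C$ and that $X(k)$ is
Zariski dense. Then $L$ has a Pfaffian bundle defined over $k$.
\end{lem}

\begin{proof}
Let $Z$ consist of $h^0(L)+1$ general $k$-points. Serre's construction
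gives a vector bundle over $k$ with
\begin{equation}\label{cas}
0\to K\to V\to\Ic_Z(L)\to0.
\end{equation}
Here $H^0(V)=0$ and $\chi(V)=0$. The group $H^2(V)$ is dual to
$H^0(V(-L))$, which embeds in $H^0(V)$. So $V$ is acyclic.
\end{proof}

The lemma applies to $L=K+3H$ and to $L=K+6H$. Both are determinants of
generically generated bundles, hence effective, and both have no higher
cohomology. For a surface parametrized birationally over $k$, this
gives the following procedure.

\medskip\noindent\textbf{Algorithm (Pfaffian equation)}
\begin{enumerate}
\item INPUT: A jet model $(X,P,j)$ over $k$ such that $X$ and
$L=\det P$ satisfy the hypotheses of Lemma~\ref{rational} and
Proposition~\ref{model}.
\item Choose a set $Z$ of $h^0(L)+1$ points in $X(k)$, no $h^0(L)$ of
which lie on a curve of $|L|$.
\item Form the nonsplit extension \eqref{cas}, which is unique up to
scaling.
\item Compute a basis of $T=H^1(V(-L)\otimes P)$.
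\item For each element $f$ of a basis of $U$, compute the matrix of the
cup product \eqref{form} with $s=j(f)$.
\item OUTPUT: A skew-symmetric matrix of linear forms over $k$ with
Pfaffian $\Delta_Y\Theta$.
\end{enumerate}

For toric surfaces we need no hypothesis on the singularities.

\begin{cor}
Let $\Ac\subset\Z^2$ be a finite set which affinely generates $\Z^2$.
The discriminant $\Delta_\Ac$ of the Laurent polynomial
$f=\sum_{(m,n)\in\Ac}f_{mn}z_1^mz_2^n$ is the Pfaffian of a matrix of
linear forms in the $f_{mn}$ with rational coefficients.
\end{cor}

\begin{proof}
The monomials embed the torus $X^\circ$ in projective space, and
$\Delta_\Ac$ is the discriminant of the closure of the image. The jet
map $f\mapsto(f,z_1\partial_1f,z_2\partial_2f)$ defines a morphism from
$X^\circ$ to the Grassmannian of three-dimensional quotients of $U$.
Its Pl\"ucker coordinates are constant multiples of monomials, so it
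extends to a smooth projective toric surface $X$ over $\Q$.

Let $P$ be the pull-back of the universal quotient bundle. It is
generated by $U$ at every point, so $D$ has codimension at least two.
The line bundle $\det P$ is globally generated, and on a complete toric
variety such a bundle has no higher cohomology \cite[Section 3.5]{Fu}.
Now apply Lemma~\ref{rational} and Proposition~\ref{model}.
\end{proof}

\section{Examples and limits of the theorem.}

\begin{exmp}
Let $X\subset\bp^3$ be smooth of degree $d\ge2$. Then $K=(d-4)H$, and
Theorem~\ref{main} writes the equation of the dual surface as a
Pfaffian of size $2d(d-1)^2$. In Section~\ref{existence} we have
$$a=\binom d3,\qquad b=\binom{d+1}3 .$$
The traceless maps $A\oplus B\to(A\oplus B)(K)$ form a space of
dimension $\binom d3+\binom{d-1}3+\binom{d-2}3$, which exceeds $a+b$
for large $d$. Lemma~\ref{first} leaves at most $\binom{d-2}3$ of them,
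and the remaining $a$ points suffice. If $X$ is real, has a real point
and is transversal to the absolute conic, Theorem~\ref{offset} gives a
Pfaffian of size $2(d^3+2d)$ for its offsets.
\end{exmp}

\begin{exmp}
The embedded surfaces of \cite{An} carry no Ulrich bundle, so the
construction of \cite{ESW} from such bundles is not available for their
Chow forms. Their discriminants are nevertheless linear Pfaffians, by
Theorem~\ref{main}.
\end{exmp}

The last three examples show that the main hypotheses and the form of
the conclusion are needed.

\begin{exmp}
The differential of $\varphi$ cannot be allowed to drop rank along a
curve. Let $X\subset\bp^3$ be a general surface of degree at least
$16$, and let $\varphi$ be its Gauss map. It is birational onto
$Y=X^\vee$, which has a cuspidal edge. By biduality, $\Delta_Y$ is the
equation of $X$. This is not a linear Pfaffian, by
\cite[Proposition 7.6]{Be1}.
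\end{exmp}

\begin{exmp}
Over $\R$, the Pfaffian cannot be replaced by a determinant. The
discriminant of the unit sphere is $f_1^2+f_2^2+f_3^2-f_0^2$. It is not
a real $2\times2$ determinant of linear forms, since the determinant is
a quadratic form of signature $(2,2)$. It is equal to
$$\Pf\begin{pmatrix}
0&f_3+f_0&f_1&f_2\\
-f_3-f_0&0&f_2&-f_1\\
-f_1&-f_2&0&f_3-f_0\\
-f_2&f_1&f_0-f_3&0
\end{pmatrix}.$$
\end{exmp}

\begin{exmp}
The theorem does not hold in all dimensions. The discriminant of a
smooth quadric of dimension at least five is a quadratic form of rank
at least seven, whereas a $4\times4$ linear Pfaffian has rank at most
six.
\end{exmp}

\begin{rem}
We do not know whether the discriminant of a rational surface with
arbitrary singularities is always a linear Pfaffian. Nor do we know
whether, for smooth varieties of dimension $n\ge3$, a power of the
discriminant with exponent bounded in terms of $n$ is a determinant of
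linear forms.
\end{rem}

\begin{thebibliography}{99}

\bibitem{An} C. Anghel, Smooth counterexamples to the
Eisenbud--Schreyer--Weyman Ulrich existence problem, arXiv:2609.02718.

\bibitem{AC} C. Anghel, F. Chindea, A no-go theorem for special Ulrich
bundles, with a complement on primary Burniat surfaces,
arXiv:2608.09901.

\bibitem{Ar1} I. V. Artamkin, On deformation of sheaves, Math.
USSR-Izv. 32 (1989), 663--668.

\bibitem{Ar2} I. V. Artamkin, Deforming torsion-free sheaves on an
algebraic surface, Math. USSR-Izv. 36 (1991), 449--485.

\bibitem{Be1} A. Beauville, Determinantal hypersurfaces, Michigan Math.
J. 48 (2000), 39--64.

\bibitem{Be2} A. Beauville, Ulrich bundles on surfaces with $p_g=q=0$,
preprint, 2016.

\bibitem{Ca1} G. Casnati, Special Ulrich bundles on non-special
surfaces with $p_g=q=0$, Internat. J. Math. 28 (2017).

\bibitem{Ca2} G. Casnati, Special Ulrich bundles on regular surfaces
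with non-negative Kodaira dimension, arXiv:1809.08565.

\bibitem{CH} I. Coskun, J. Huizenga, Brill--Noether problems, Ulrich
bundles and the cohomology of moduli spaces of sheaves, Mat. Contemp.
47 (2020).

\bibitem{DZ} M. Dohm, S. Zube, The implicit equation of a canal
surface, J. Symbolic Comput. 44 (2009), 111--130; arXiv:0806.4127.

\bibitem{ESW} D. Eisenbud, F.-O. Schreyer, J. Weyman, Resultants and
Chow forms via exterior syzygies, J. Amer. Math. Soc. 16 (2003),
537--579.

\bibitem{Fa} D. Faenzi, Ulrich bundles on K3 surfaces, Algebra Number
Theory 13 (2019), 1443--1454.

\bibitem{FLP} M. L. Fania, M. Lelli-Chiesa, J. Pons-Llopis, Ulrich
bundles on three dimensional scrolls, arXiv:1808.00074.

\bibitem{Fu} W. Fulton, Introduction to Toric Varieties, Princeton
University Press, 1993.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky,
Discriminants, Resultants and Multidimensional Determinants,
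Birkh\"auser, 1994.

\bibitem{HL} D. Huybrechts, M. Lehn, The Geometry of Moduli Spaces of
Sheaves, second edition, Cambridge University Press, 2010.

\bibitem{Lo} A. F. Lopez, On the positivity of the first Chern class of
an Ulrich vector bundle, arXiv:2008.07313.

\bibitem{Mu} S. Mukai, Symplectic structure of the moduli space of
sheaves on an abelian or K3 surface, Invent. Math. 77 (1984), 101--116.

\bibitem{SS} F. San Segundo, J. R. Sendra, Total degree formula for the
generic offset to a parametric surface, arXiv:1004.2156.

\bibitem{W} J. Weyman, Calculating discriminants by higher direct
images, Trans. Amer. Math. Soc. 343 (1994), 367--389.

\end{thebibliography}

\end{document}
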